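# A short proof of the difference matrix construction of linking systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedwab, Li and Simon proved that a difference matrix over $G/E$ yields a linking system of difference sets in $G$, whenever $E$ is a central elementary abelian 2-subgroup of order $\sqrt{|G|}$. We derive this theorem from the definitions by a single multiplicative identity. The proof needs neither the McFarland–Dillon theorem nor any computation with hyperplanes. As a separate application, we iterate the argument to show that every abelian group of order $4^s$ and exponent $2^e$, with $s\ge 2e\ge2$, contains a reduced linking system of size $2^{\lfloor s/e\rfloor}-1$.

## 1. Introduction

We identify a subset of a finite group $G$ with the sum of its elements in the group ring. For $X=\sum c_g g$, write $X^*=\sum c_g g^{-1}$.

A $k$-subset $D$ of a group $G$ of order $v$ is a *$(v,k,\lambda,n)$-difference set* if $DD^*=n1_G+\lambda G$. A *reduced linking system of size $\ell\ge2$* is a collection $D_1,\dots,D_\ell$ of $(v,k,\lambda,n)$-difference sets for which there are integers $\mu,\nu$ with

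$$D_iD_j^*=(\mu-\nu)D(i,j)+\nu G\qquad(i\ne j),$$

where each $D(i,j)$ is again a $(v,k,\lambda,n)$-difference set.

A *$(Q,m,1)$-difference matrix* is an $m\times|Q|$ matrix $(q_{iu})$ over a group $Q$ such that, for $i\neq j$, the quotients $q_{iu}q_{ju}^{-1}$ list each element of $Q$ exactly once.

The main theorem of [9] is the following.

**Theorem A** (Jedwab, Li and Simon [9, Theorem 5.6]). *Let $G$ be a group of order $2^{2d+2}$, not necessarily abelian, with a central subgroup $E\cong\mathbb Z_2^{d+1}$. Let $m\ge3$, and suppose that a $(G/E,m,1)$-difference matrix exists. Then $G$ contains a reduced linking system of difference sets of size $m-1$.*

With $N=\sqrt{|G|}$, the parameters are

$$(v,k,\lambda,n)=\Big(N^2,\ \frac{N^2-N}{2},\ \frac{N^2-2N}{4},\ \frac{N^2}{4}\Big),\qquad \mu=\frac{N^2-3N}{4},\quad \nu=\frac{N^2-N}{4}. \tag{P}$$

### Previous work

The only earlier proof of Theorem A that I know is the original one [9, Lemma 5.5 and Theorem 5.6]. It has four steps.

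1. Normalize the matrix and form each $D_i$ as a union of cosets of hyperplanes of $E$. The theorem of McFarland [11] and Dillon [6] shows that these are difference sets.
2. Expand $D_iD_j^*$ using the formula for the product of two hyperplanes.
3. Evaluate the cross terms using three coset identities. Each corrects for an unused coset, since $E$ has $N$ cosets but only $N-1$ hyperplanes.
4. Regroup the result into complements of hyperplanes, and apply the McFarland–Dillon theorem again to $D(i,j)$.

A further argument [9, Section 2] converts a reduced system into a linking system in the original sense of Davis, Martin and Polhill [4].

Van Greevenbroek and Jedwab [7] restate this construction and supply new difference matrices for it. Di and He [5] use characters to construct linking systems in certain Suzuki 2-groups.

The ingredients of the proof below have precedents. Dillon used a signed sum of characters to prove McFarland's theorem for a single difference set in a 2-group; see [1, Theorem 1.8]. That sum is our $S(a)$, and his computation corresponds to the case $a=b$ of (2). Similar cancellation underlies the constructions of unbiased bases and Hadamard matrices from Latin squares [8, 12]. The passage from such matrices to linked designs is standard; see [10, Section 7.1].

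### What is new

We define Dillon's sum for *every* function $a:E\to G$ and observe that $a\mapsto S(a)/N$ is multiplicative. This one fact shows simultaneously that the $D_i$ are difference sets, that they are linked, and that the $D(i,j)$ are difference sets. It replaces all four steps above and also gives the unreduced system directly. Section 2 is the complete proof, and it quotes no result.

The same mechanism gives the following theorem, which to my knowledge is new.

**Theorem B.** *Let $G$ be an abelian group of order $4^s$ and exponent $2^e$, where $s\ge2e\ge2$. Then $G$ contains a reduced linking system of difference sets of size $2^{\lfloor s/e\rfloor}-1$.*

The abelian families in [9] all require rank at least $s$, whereas Theorem B has no separate rank hypothesis. It is proved in Section 3 and plays no part in the proof of Theorem A.

## 2. Proof of Theorem A

Let $N=|E|$, so that $|G|=N^2$. Give $E$ coordinates in $\mathbb F_2^{d+1}$ and put $\langle u,x\rangle=(-1)^{u\cdot x}$, while still writing $E$ multiplicatively. This pairing is symmetric and multiplicative in each argument, and

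$$\sum_{x\in E}\langle u,x\rangle=\begin{cases}N&\text{if }u=1,\\0&\text{if }u\ne1,\end{cases}\tag{1}$$

because flipping a coordinate of $x$ at which $u$ is nonzero reverses the sign.

The functions $a:E\to G$ form a group under pointwise multiplication, with identity $\mathbf 1$. Define

$$S(a)=\sum_{u,x\in E}\langle u,x\rangle\,a(u)\,x\ \in\ \mathbb Z[G].$$

By (1), the coefficients of $S(a)$ sum to $N$, and $S(\mathbf 1)=N1_G$. The elements of $E$ are central and self-inverse, so substituting $x=wy$ and applying (1) gives

$$\begin{aligned}
S(a)S(b)^*&=\sum_{u,v,x,y}\langle u,x\rangle\langle v,y\rangle\,a(u)b(v)^{-1}xy\\
&=\sum_{u,v,w}\langle u,w\rangle\,a(u)b(v)^{-1}w\sum_y\langle uv,y\rangle\ =\ N\,S(ab^{-1}).
\end{aligned}\tag{2}$$

Index the $N$ columns of the difference matrix by $E$, and lift its rows arbitrarily to functions $b_0,\dots,b_{m-1}:E\to G$. Put $S_{ij}=S(b_ib_j^{-1})$. Then $S_{ii}=N1_G$, and (2) gives $S_{ih}S_{jh}^*=NS_{ij}$.

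For $i\ne j$, the difference matrix property says that the elements $b_i(u)b_j(u)^{-1}x$, with $u,x\in E$, list $G$ exactly once. So all coefficients of $S_{ij}$ are $\pm1$. That is, $S_{ij}=G-2D_{ij}$ for a subset $D_{ij}$ of $G$, and the coefficient sum gives $|D_{ij}|=(N^2-N)/2$. For $i,j\ne h$ we obtain

$$\begin{aligned}
4D_{ih}D_{jh}^*&=(G-S_{ih})(G-S_{jh})^*=(N^2-2N)G+NS_{ij}\\[2pt]
&=\begin{cases}N^2\,1_G+(N^2-2N)G&\text{if }i=j,\\ -2N\,D_{ij}+(N^2-N)G&\text{if }i\ne j.\end{cases}
\end{aligned}\tag{3}$$

The first case says that every $D_{ih}$ is a difference set with the parameters (P). The second case, with $h=0$, says that $D_{10},\dots,D_{m-1,0}$ form a reduced linking system with $D(i,j)=D_{ij}$.

The numbers $\mu,\nu$ are integers because they occur as coefficients of $D_{10}D_{20}^*$. The $m-1$ sets are distinct, since $D_{i0}=D_{j0}$ forces $S_{ij}=S_{ii}$ in (3), and hence $i=j$. ∎

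**Remark 1 (the unreduced system).** Taking $a=\mathbf 1$ in (2) gives $S(b)^*=S(b^{-1})$, so $D_{ij}^*=D_{ji}$. Then (3) reads $D_{ih}D_{hj}=(\mu-\nu)D_{ij}+\nu G$ for distinct $h,i,j$. These are exactly the axioms of a linking system in [4].

**Remark 2 (nothing is lost).** Let $H_u=\{x\in E:\langle u,x\rangle=1\}$. Explicitly,

$$D_{ij}=\bigcup_{u\ne1}b_i(u)b_j(u)^{-1}(E\setminus H_u).$$

Since $E\setminus H_u$ is a coset of $H_u$ and the lifts are arbitrary, we obtain every system constructed in the proof of [9, Theorem 5.6]. The unused coset of that proof is the column $u=1$. In $S(a)$ this column is treated like every other, so no correction terms arise.

## 3. Iterating the argument: proof of Theorem B

Identity (2) holds because distinct characters of $E$ give orthogonal idempotents. We now use this orthogonality along a chain of subgroups. The recursion is in the spirit of the building sets of Davis and Jedwab [3] and of Buratti's subgroup chains for difference matrices [2].

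Let $G$ be as in Theorem B. Put $N=2^s$, $\beta=\lfloor s/e\rfloor$ and $m=2^\beta$. A *triple* $(A,B,\chi)$ consists of subgroups $A\le B\le G$ with $|A||B|=N^2$ and a homomorphism $\chi:A\to\{\pm1\}$. Put

$$P_\chi=\frac1{|A|}\sum_{x\in A}\chi(x)\,x,$$

so that $P_\chi=P_\chi^*=P_\chi^2$. Call the triple *good* if there are $U_0,\dots,U_{m-1}\in P_\chi\mathbb Q[B]$ such that

- $U_iU_i^*=P_\chi$ for all $i$, and
- for $i\ne j$, the element $NU_iU_j^*$ has coefficient $\pm1$ at every element of $B$.

It suffices to show that $(\{1\},G,1)$ is good. In that case $U_iU_i^*=1_G$, so after changing signs we may assume that each $U_i$ has coefficient sum $1$. The elements $S_{ij}=NU_iU_j^*$ then have coefficient sum $N$, satisfy $S_{ii}=N1_G$ and $S_{ih}S_{jh}^*=NS_{ij}$, and have all coefficients $\pm1$ when $i\ne j$. These are the only properties used to derive (3) and its consequences.

**Lemma 1.** *Let $(A,B,\chi)$ be a triple, and let $A\le A'\le B'\le B$ with $|A':A|=|B:B'|=q$. Suppose that $\chi$ has $q$ distinct extensions to homomorphisms $\psi:A'\to\{\pm1\}$, that each $(A',B',\psi)$ is good, and that a $(B/B',m,1)$-difference matrix exists. Then $(A,B,\chi)$ is good.*

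*Proof.* The extensions are the products of any one of them with the $q$ characters of $A'/A$. Orthogonality of characters therefore gives $\sum_\psi P_\psi=P_\chi$, and $P_\psi P_{\psi'}=0$ for $\psi\ne\psi'$.

Let the elements $U_{i\psi}$ witness that $(A',B',\psi)$ is good. Index the columns of the difference matrix by the $\psi$, and lift its entries to $g_{i\psi}\in B$. Put

$$U_i=\sum_\psi g_{i\psi}U_{i\psi}\ \in\ P_\chi\mathbb Q[B].$$

The cross terms in $U_iU_j^*$ vanish, so

$$U_iU_j^*=\sum_\psi g_{i\psi}g_{j\psi}^{-1}\,U_{i\psi}U_{j\psi}^*.$$

For $i=j$ this is $\sum_\psi P_\psi=P_\chi$. For $i\ne j$, each summand is supported on one coset of $B'$, where all its coefficients are $\pm1/N$, and these cosets partition $B$. ∎

**Lemma 2.** *Let $f\ge0$ be an integer. If $(A,B,\chi)$ is a triple such that $B/A$ has exponent at most $2^f$ and order $4^t$ with $t\ge\beta f$, then it is good.*

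*Proof.* We use induction on $f$. If $f=0$, then $A=B$ has order $N$, and we take $U_i=P_\chi$ for all $i$. Now let $f\ge1$.

*Choice of generators.* Write $B/A$ as a direct product of cyclic groups $\langle x_kA\rangle$ of orders $o_1\ge\dots\ge o_\rho\ge2$. Call $k$ *exceptional* if $\chi(x_k^{o_k})=-1$. If $p$ is the first exceptional index, replace each later exceptional $x_k$ by $x_kx_p^{o_p/o_k}$. This gives a direct decomposition with the same orders in which only $p$ is exceptional. So we may assume that at most one index is exceptional.

*Choice of subgroups.* Put

$$r=\max\big(2\beta,\ \#\{k:o_k=2^f\}\big),\qquad c=\lceil r/2\rceil.$$

Since $\rho f\ge2t\ge2\beta f$, we have $r\le\rho$. Also $rf\le 2t$, whichever term attains the maximum, and $\beta\le c<r$. We can therefore choose $c$-element sets $I,J$ with $I\cup J=\{1,\dots,r\}$ such that $I$ contains no exceptional index. Define

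$$A'=\big\langle A,\ x_k^{o_k/2}\ (k\in I)\big\rangle,\qquad B'=\big\langle A,\ x_k^2\ (k\in J),\ x_k\ (k\notin J)\big\rangle.$$

Then $A'/A\cong B/B'\cong\mathbb Z_2^c$.

To see that $A'\le B'$, it suffices to check that $o_k\ge4$ for $k\in I\cap J$. If such a $k$ exists, then $r$ is odd. Hence $r\ne2\beta$, and so $o_1=\dots=o_r=2^f$. Moreover $f\ge2$, because $f=1$ would give $r=\rho=2t$, which is even.

*The hypotheses of Lemma 1.* Since $I$ contains no exceptional index, the abelian group $A'/\ker\chi$ is generated by elements of order at most $2$. It is thus a vector space over $\mathbb F_2$, in which $A/\ker\chi$ has codimension $c$. So $\chi$ has $2^c$ extensions $\psi:A'\to\{\pm1\}$.

In passing from $B/A$ to $B'/A'$, the order of each of the first $r$ cyclic factors is divided by $2$ or $4$. Hence $B'/A'$ has exponent at most $2^{f-1}$. Its order is $4^{t-c}$, and

$$2(t-c)\ \ge\ rf-(r+1)\ \ge\ 2\beta(f-1)-1.$$

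The left side is even, so $t-c\ge\beta(f-1)$. By induction, every $(A',B',\psi)$ is good.

Finally, $B/B'$ is isomorphic to the additive group of $\mathbb F_{2^c}$, and $m\le2^c$. Any $m$ rows of the multiplication table of this field form a difference matrix, because $z\mapsto(\alpha-\alpha')z$ is bijective for $\alpha\ne\alpha'$. So Lemma 1 applies. ∎

Lemma 2 with $f=e$ and $t=s$ shows that $(\{1\},G,1)$ is good. This proves Theorem B. ∎

### Comparison with known systems

For groups of rank at least $s$ with $2\le e\le(s+2)/2$, the size $2^{\lfloor s/(e-1)\rfloor}-1$ is already known [9, Corollary 5.9]. Theorem B is therefore of interest for smaller rank.

For such groups, the best general result I know is that of Davis, Martin and Polhill [4], as restated in [9, Theorem 1.11]. It gives size $2^{\min b_i}-1$ in $\prod_{i\ge1}\mathbb Z_{2^{a_i}}^{2b_i}$, where all $b_i\ge2$. An extra factor $\mathbb Z_4^{b_0}$ with $b_0\ge2$ is allowed, in which case $b_0$ is included in the minimum. For example, Theorem B gives:

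- size $3$ in $\mathbb Z_8^2\times\mathbb Z_4^3$, a group covered neither by that result nor by the constructions of [9];
- size $7$ in $\mathbb Z_8^4\times\mathbb Z_4^3$, where that result gives $3$ and the constructions of [9] do not apply.

Open Problem 3 of [9] asks whether the difference matrix framework can be broadened to explain all of that result. For the groups and sizes, the answer is yes. Let $G$, of order $4^s$, be one of those groups.

- If $G$ has exponent $2^e\ge8$, then it has a factor $\mathbb Z_{2^e}^{2b_i}$. Hence $s\ge eb_i$, and Theorem B gives size at least $2^{b_i}-1$.
- If $G$ has exponent at most $4$, then the image of the squaring map lies in its kernel, and the product of their orders is $4^s$. Choose $E$ of order $2^s$ between them. Both $E$ and $G/E$ are elementary abelian, so Theorem A with the multiplication table of $\mathbb F_{2^s}$ gives size $2^s-1$.

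The systems of Davis, Martin and Polhill in these groups are also reversible, meaning that $D_{ij}^*=D_{ij}$. We make no claim about reversibility.
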